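\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}


\title[Three-point bounds for Kerdock codes]{Three-point bounds are not sharp for Kerdock codes in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohn, de Laat, and Leijenhorst found that three-point semidefinite programming bounds are sharp for the Kerdock spherical codes in dimensions $16$, $64$, $256$, and $1024$, and they conjectured the same in every dimension $n=4^m \ge 16$. We show that the conjecture fails for all large $m$. The Kerdock spherical code has $n^2+2n$ points, whereas the three-point bound, with no restriction on the degree, is $n^2+\Theta(n^{5/4})$. We also show that Schrijver's bound exceeds the size of the binary Kerdock code by at least a constant times $n^{5/4}$, and that three-point bounds for energy cannot prove universal optimality of the Kerdock spherical codes in high dimensions. The proofs use no computer calculations. They rest on two explicit distributions of triples, each of which violates the semidefinite constraints, but which have a convex combination that satisfies all of them.
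\end{abstract}

\maketitle

\section{Introduction}

How many points can be placed on the unit sphere $S^{n-1}$ in $\R^n$ if all inner products between distinct points must be at most $s$? Most of the exact answers known for $s>0$ and $n>3$ come from the linear programming bound \cite{DGS77,L79}, also called the \emph{two-point bound} because it constrains the distribution of pairs of points. The \emph{three-point bounds} of Schrijver \cite{S05} and Bachoc and Vallentin \cite{BV08} add semidefinite constraints on triples. They give better numerical bounds, but for a long time they were known to settle very few additional cases \cite{CW12}.

Cohn, de Laat, and Leijenhorst \cite{CLL24} found several more, and four of their examples begin an infinite family. For $n=4^m$, the \emph{Kerdock code} \cite{K72} is a binary code of length $n$ with $n^2$ words and minimal distance $(n-\sqrt n)/2$. If we regard its words as vertices of a cube inscribed in $S^{n-1}$ and add the $2n$ points on the coordinate axes, we obtain the \emph{Kerdock spherical code}. It has $n^2+2n$ points and maximal inner product $1/\sqrt n$, and it comes from a largest possible set of real mutually unbiased bases \cite{CCKS97}. Levenshtein's two-point bound \cite{L79} at this inner product is
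\[
n^2+\tfrac12 n^{3/2}+\tfrac32 n .
\]
The exact computations in \cite{CLL24} show that three-point bounds close this gap for $2 \le m \le 5$, and Conjecture~1.3 of that paper asserts that they do so for all $m \ge 2$. Its authors also observed that the degree of their certificates jumps from $10$ to $18$ between $m=4$ and $m=5$, and they raised the possibility that the pattern eventually breaks down.

We prove that it does, and we determine the order of magnitude of the gap that remains. Let $\vartheta(n,s)$ be the infimum, over all degrees, of the Bachoc--Vallentin bound for codes in $S^{n-1}$ with inner products at most $s$. We recall the definition in Section~\ref{sec:pseudocodes}.

\begin{theorem}\label{theorem:main}
There is a constant $c>0$ such that for all sufficiently large $n$,
\[
n^2+cn^{5/4} \le \vartheta\big(n,1/\sqrt n\big) \le n(n+2)\big(1+n^{-3/4}\big).
\]
In particular, the three-point bound is sharp for Kerdock spherical codes in only finitely many dimensions.
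\end{theorem}

Thus passing from pairs to triples lowers the excess over the Kerdock code from Levenshtein's $\frac12 n^{3/2}$ to the order $n^{5/4}$, and no further. We emphasize that our results concern the bounds. We construct no new codes, and we do not decide here whether the Kerdock codes are optimal or universally optimal.

\subsection{Binary codes}

Schrijver's bound uses the structure of the cube as well as that of the sphere, and so it could conceivably remain sharp for the binary Kerdock codes after the spherical bound has ceased to be. It is sharp for $m \le 5$, again by \cite{CLL24}, but the conjecture fails in this setting too.

\begin{theorem}\label{theorem:binary}
There is a constant $c>0$ such that for all sufficiently large $n=4^m$, Schrijver's bound for binary codes of length $n$ and minimal distance $(n-\sqrt n)/2$ is at least $n^2+cn^{5/4}$.
\end{theorem}

\subsection{Universal optimality}

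A spherical code $\mathcal C$ is \emph{universally optimal} \cite{CK07} if, among codes of its size, it minimizes the energy per point
\[
E_\Phi(\mathcal C)=\frac1{|\mathcal C|}\sum_{\substack{x,y\in\mathcal C\\ x\ne y}}\Phi(\langle x,y\rangle)
\]
for every absolutely monotonic potential $\Phi$. The Kerdock spherical code in $\R^{16}$ has this property. It is proved in \cite{CLL24} by means of the three-point bound for energy of Cohn and Woo \cite{CW12}, with the suggestion that similar techniques should apply to the larger Kerdock codes if they are universally optimal. In high dimensions that bound already falls short for one Gaussian potential.

\begin{theorem}\label{theorem:energy}
Let $n=4^m$ be sufficiently large, and let $\Phi(t)=e^{4t\sqrt n}$. Then every Cohn--Woo lower bound for the energy per point of $n^2+2n$ points in $S^{n-1}$ is at most $E_\Phi(\mathcal K)-n$, where $\mathcal K$ is the Kerdock spherical code.
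\end{theorem}

\subsection{The method}

To show that no certificate exists, we exhibit a \emph{pseudocode}: a distribution of triples that passes every test the bound can apply. This is the usual way to prove limitations of such bounds. For two-point bounds see, for example, \cite{Sam04,Sal26} and Appendix~A of \cite{CLL24}. The difficulty here is that the Kerdock codes miss the two-point bound by a factor of only $1+O(n^{-1/2})$, so that several constraints are nearly tight.

Our pseudocode is a convex combination of two distributions. The first is formally that of an antipodal code coming from equiangular lines, like a tight spherical $5$-design \cite{DGS77}, but with too many points. It slightly violates the constraints of degrees $3$ and $4$, and it has room to spare in degree $2$. The second has no antipodal pairs, and it gives each point on the order of $n$ neighbors at a negative inner product of order $n^{-1/4}$. It has room to spare in degrees $3$ and $4$, and it badly violates one constraint of degree $2$. Giving the second distribution a weight of order $n^{-3/4}$ repairs the first without using up its slack. The matching upper bound comes from an inequality of Pfender \cite{P07}, which explains the exponent: inner products below $-n^{-1/4}$ can be controlled by three-point bounds.

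\subsection{Organization of the paper}

Section~\ref{sec:pseudocodes} defines pseudocodes, and Section~\ref{sec:construction} constructs them and proves the lower bound in Theorem~\ref{theorem:main}. The upper bound is proved in Section~\ref{sec:upper}. We treat binary codes in Section~\ref{sec:binary} and energy in Section~\ref{sec:energy}, and Section~\ref{sec:open} lists some open problems. Appendix~\ref{app:kernels} contains the estimates we need for Gegenbauer and Hahn polynomials.

\section{Pseudocodes}\label{sec:pseudocodes}

\subsection{The kernels}

We treat the sphere and the cube together. In both cases, define polynomials $G_k(u,v,t)$, monic of degree $k$ in $t$, by $G_{-1}=0$, $G_0=1$, and
\begin{equation}\label{eq:recurrence}
G_{k+1}=(t-\beta_k uv)G_k-\gamma_k G_{k-1}.
\end{equation}
In the \emph{spherical case},
\[
\beta_k=1 \quad\text{and}\quad \gamma_k=\frac{k(n+k-4)}{(n+2k-3)(n+2k-5)}(1-u^2)(1-v^2).
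\]
Then $G_k$ is a positive multiple of
\begin{equation}\label{eq:gegenbauer}
\big((1-u^2)(1-v^2)\big)^{k/2}P_k^{n-1}\bigg(\frac{t-uv}{\sqrt{(1-u^2)(1-v^2)}}\bigg),
\end{equation}
where $P_k^n$ is the Gegenbauer polynomial for $S^{n-1}$ with $P_k^n(1)=1$. In the \emph{binary case}, for $k<n/2$ and with $l=n+2-2k$,
\[
\beta_k=\frac{n(n+2)}{l(l-2)} \quad\text{and}\quad \gamma_k=\frac{k(n+2-k)(l^2-n^2u^2)(l^2-n^2v^2)}{n^2l^2(l^2-1)}.
\]
These are rescaled Hahn polynomials, whose role is recalled in Section~\ref{sec:binary}. In both cases $G_1=t-uv$ and $\gamma_1=(1-u^2)(1-v^2)/(n-1)$, and
\begin{equation}\label{eq:parity}
G_k(v,u,t)=G_k(u,v,t)=(-1)^kG_k(-u,v,-t).
\end{equation}

A \emph{test function of degree $k$} is a function $f\colon[-1,1]\to\R$ subject to the following restriction. In the spherical case, $f(\pm1)=0$ if $k\ge1$. In the binary case, $k\le n/2$ and $f(u)=0$ whenever $n|u|>n-2k$, so that again $f(\pm1)=0$ if $k\ge1$.

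\subsection{Triple distributions}

A \emph{Gram triple} is a point $(u,v,t)\in[-1,1]^3$ with $1+2uvt-u^2-v^2-t^2\ge0$. A \emph{triple distribution of size $N$} is a nonnegative, finitely supported function $\nu$ on Gram triples, invariant under permuting the variables, such that the \emph{pair distribution} $\mu(u)=\nu(u,u,1)$ satisfies
\begin{equation}\label{eq:marginal}
\mu(1)=1,\qquad \sum_t\mu(t)=N,\qquad\text{and}\qquad \sum_{u,v}\nu(u,v,t)=N\mu(t).
\end{equation}
Note that $(u,v,\pm1)$ is a Gram triple only when $v=\pm u$. The \emph{maximal inner product} of $\nu$ is the largest $t<1$ with $\mu(t)>0$. It follows from \eqref{eq:marginal} that the triples with no entry equal to $1$ have marginal $(N-2)\mu(t)$ for $t<1$, and total mass $(N-1)(N-2)$.

We call $\nu$ a (spherical or binary) \emph{pseudocode} if
\[
A_k(f):=\sum_{u,v,t}\nu(u,v,t)f(u)f(v)G_k(u,v,t)\ge0
\]
for all $k\ge0$ and all test functions $f$ of degree $k$. For example, a spherical code of size $N$ yields a pseudocode if we count its ordered triples and divide by $N$. In the spherical case $G_k(\pm1,v,\pm v)=0$ for $k\ge1$, and hence a pseudocode satisfies $A_k(f)\ge0$ for every function $f$.

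\subsection{The three-point bound}

Let $\mathcal F$ be the cone of polynomials obtained by averaging a finite sum of terms $f(u)f(v)G_k(u,v,t)$ over the permutations of $u,v,t$, where each $f$ is a polynomial and $G_k$ is a spherical kernel. Let $\mathcal P$ be the cone of nonnegative combinations of the polynomials $P_k^n$ with $k\ge1$. The addition formula \cite[Section~9.8]{AAR99} writes $P_k^n(t)$ as a sum of terms $f(u)f(v)G_j(u,v,t)$, and so
\begin{equation}\label{eq:addition}
g\in\mathcal P \quad\Longrightarrow\quad g(u)+g(v)+g(t)\in\mathcal F.
\end{equation}

The bound $\vartheta(n,s)$ of \cite[Theorem~4.2]{BV08} is the infimum of $1+g(1)+B_{11}+F(1,1,1)$ over $F\in\mathcal F$, $g\in\mathcal P$, and positive semidefinite $2\times2$ matrices $B$ such that
\begin{equation}\label{eq:BV}
\begin{aligned}
g(u)+2B_{12}+B_{22}+3F(u,u,1)&\le-1 &&\text{for $u\in[-1,s]$, and}\\
B_{22}+F(u,v,t)&\le0 &&\text{for Gram triples in $[-1,s]^3$.}
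\end{aligned}
\end{equation}
The program solved in \cite{CLL24} is the special case $g=0$ and $B=0$, so lower bounds for $\vartheta(n,s)$ apply to it as well.

\begin{lemma}\label{lemma:duality}
If there is a spherical pseudocode of size $N$ with maximal inner product at most $s$, then $\vartheta(n,s)\ge N$.
\end{lemma}

\begin{proof}
We have $\sum\nu F\ge0$ for $F\in\mathcal F$, and hence $\sum\mu g\ge0$ for $g\in\mathcal P$ by \eqref{eq:marginal} and \eqref{eq:addition}. Since $(N-1)^2=(N-1)+(N-1)(N-2)$, the constraints \eqref{eq:BV} give
\begin{align*}
0&\le\sum\nu F+\sum\mu g+B_{11}+2(N-1)B_{12}+(N-1)^2B_{22}\\
&\le F(1,1,1)+g(1)+B_{11}-(N-1).\qedhere
\end{align*}
\end{proof}

\section{Construction}\label{sec:construction}

Throughout this section $n$ is large and
\[
n^2\le N\le n^2+n^{5/4}.
\]
In the spherical case we set $a=1/\sqrt{n+1}$. In the binary case we assume that $n=4^m$ and set $a=1/\sqrt n$. In both cases $Na^4\to1$. All asymptotic notation refers to $n\to\infty$ and is uniform in $N$, $k$, and the test functions.

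Call a real number $t$ \emph{small} if $a/2\le|t|\le\sqrt a/2$ and, in the binary case, $t\in(4/n)\Z$. Any three small numbers form a Gram triple. The following lemma, proved in Appendix~\ref{app:kernels}, contains all that we need to know about the kernels.

\begin{lemma}\label{lemma:kernels}
For $k=2,3,4$ there are polynomials $R_k$, $L_k$, and $H_k$ such that
\[
G_k(u,v,t)=(t^2-a^2)R_k(u,v,t)+(t-uv)L_k(u,v)+H_k(u,v).
\]
They satisfy
\[
R_2=1,\qquad R_3=t-3uv+E_3/n,\qquad R_4=t^2-4uvt+6u^2v^2+E_4/n,
\]
where $E_3$ and $E_4$ are polynomials with bounded degrees and coefficients, of degree at most $1$ in $t$. For small $u$ and $v$,
\begin{align*}
H_2&=a^2-\frac1n-\frac n{n-1}\Big(u^2-\frac1n\Big)\Big(v^2-\frac1n\Big),\\
H_3&=-2a^2uv+O(|uv|^3),\quad\text{and}\\
H_4&=-2a^4+O(a^2u^2v^2).
\end{align*}
If $k\ge5$ and $u,v,t$ are small, with $n|u|,n|v|\le n-2k$ in the binary case, then $G_k(u,u,1)>0$ and
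\begin{equation}\label{eq:tail}
|G_k(u,v,t)|=O(|t|^5)\sqrt{G_k(u,u,1)G_k(v,v,1)}.
\end{equation}
\end{lemma}

For a function $f$, we write
\[
f_0=\frac{f(a)+f(-a)}2 \quad\text{and}\quad f_1=\frac{f(a)-f(-a)}2.
\]

\subsection{Regular distributions}

Call a triple distribution \emph{regular} if for all $u$ and $v$,
\begin{equation}\label{eq:regular}
\sum_t\nu(u,v,t)=\mu(u)\mu(v)\quad\text{and}\quad\sum_t t\,\nu(u,v,t)=uv\,\mu(u)\mu(v).
\end{equation}
For a regular distribution, $A_0(f)=\big(\sum_u\mu(u)f(u)\big)^2\ge0$ and $A_1(f)=0$. For $k=2,3,4$, Lemma~\ref{lemma:kernels} gives
\begin{equation}\label{eq:split}
\begin{split}
A_k(f)={}&\sum_{u,v}\mu(u)\mu(v)f(u)f(v)H_k(u,v)\\
&+\sum_{u,v,t}\nu(u,v,t)f(u)f(v)(t^2-a^2)R_k(u,v,t).
\end{split}
\end{equation}
Both of our building blocks are regular, although their convex combination is not.

\subsection{The antipodal distribution}

Let $h=(N-2)/2$, and set $\mu(\pm1)=1$ and $\mu(\pm a)=h$. The \emph{antipodal distribution} $\nu^{\mathrm{ant}}$ gives mass $\mu(u)$ to each of $(u,u,1)$ and $(u,-u,-1)$ and their permutations, and
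\[
\nu^{\mathrm{ant}}(\sigma_1a,\sigma_2a,\sigma_3a)=\frac h2\Big(h-1+\sigma_1\sigma_2\sigma_3\Big(ha-\frac1a\Big)\Big)\quad\text{for $\sigma_i=\pm1$.}
\]
These masses are positive. For $u=\sigma_1a$ and $v=\sigma_2a$, the two sums in \eqref{eq:regular} are $h(h-1)+h=h^2$ and $\sigma_1\sigma_2(ha(ha-1/a)+h)=uvh^2$, and the cases with $u=\pm1$ or $v=\pm1$ are immediate. Thus $\nu^{\mathrm{ant}}$ is a regular triple distribution of size $N$.

\begin{lemma}\label{lemma:antipodal}
Let $\delta=(N-n^2+n)/n^2$. For the antipodal distribution,
\[
A_2(f)\ge\tfrac12Nf_0^2,\qquad A_3(f)\ge-O(\delta)Nf_1^2,\qquad A_4(f)\ge-O(\delta)Nf_0^2,
\]
and $A_k(f)\ge0$ for all other $k$.
\end{lemma}

\begin{proof}
The distribution is invariant under changing two signs. By \eqref{eq:parity}, for $k\ge1$ we therefore have
\[
A_k(f)=\alpha_k\big(f(a)+(-1)^kf(-a)\big)^2,\quad\text{where}\quad\alpha_k=\sum_t\nu^{\mathrm{ant}}(a,a,t)G_k(a,a,t).
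\]
For $k=2,3,4$, equation \eqref{eq:split} says that $\alpha_k=h^2H_k(a,a)+h(1-a^2)R_k(a,a,1)$. Since $H_2(a,a)\ge-n^{-2}$, we get $\alpha_2\ge(1/2-o(1))h$. For $k=3$ and $k=4$,
\[
\alpha_k/h=-2ha^4+1+O(1/n)=O(\delta).
\]
For $k\ge5$, either $f(\pm a)=0$ or \eqref{eq:tail} applies, and in the latter case $\alpha_k=hG_k(a,a,1)(1+O(ha^5))>0$.
\end{proof}

\subsection{The skew distribution}

Let $\tau$ be the power of $2$ in $(\sqrt a/4,\sqrt a/2]$, and set
\[
p=-a/2,\qquad q=-2a,\qquad r=-\tau,\qquad\text{and}\qquad D=\{1,p,q,r\}.
\]
The numbers $\pm a$, $p$, $q$, and $r$ are all small. The pair distribution $\mu$ of the \emph{skew distribution} is supported on $\Omega=D\cup\{\pm a\}$. Its values on $D$ are given in Table~\ref{table:skew}, and the values $\mu(\pm a)$ are determined by requiring total mass $N$ and mean $0$. Because
\begin{equation}\label{eq:light}
\sum_{d\in D}\mu(d)\Big(1+\frac{|d|}a\Big)^2=O(a^{-7/2})=o(N),
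\end{equation}
we have $\mu(\pm a)=N/2+O(a^{-7/2})$. We write $\langle f\rangle=\sum_t\mu(t)f(t)$, and we let $t$ denote the identity function, so that $\langle t\rangle=0$ and $\langle t^2\rangle=(1+o(1))Na^2$.

\begin{table}
\caption{The pair distribution of the skew distribution away from $\pm a$.}
\label{table:skew}
\begin{tabular}{lll}
\toprule
$d$ & $\mu(d)$ & Order of magnitude\\
\midrule
$1$ & $1$ & $1$\\
$r=-\tau$ & $2\tau^{-4}$ & $a^{-2}$\\
$q=-2a$ & $\mu(r)\,\tau(\tau^2-a^2)/(6a^3)$ & $a^{-7/2}$\\
$p=-a/2$ & $32\mu(q)$ & $a^{-7/2}$\\
\bottomrule
\end{tabular}
\end{table}

The masses are chosen so that the moments $M_j=\sum_{d\in\{p,q,r\}}\mu(d)(d^2-a^2)d^j$ satisfy
\begin{equation}\label{eq:moments}
M_0=O(a^{-3/2}),\qquad M_1=0,\qquad M_2=2+o(1),\qquad M_3=o(1).
\end{equation}
Indeed, $p$, $q$, and $r$ contribute $12a^3\mu(q)$, $-6a^3\mu(q)$, and $-6a^3\mu(q)$ to $M_1$, and the other three estimates can be read off from the table. The purpose of $r$ is to supply $M_2$, and that of $p$ is to cancel its contribution to $M_1$. The value $q$ will confine the failure in degree $2$ to a multiple of $f_0^2$.

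Define a symmetric function $\xi$ on $D^3$ by
\begin{gather*}
\xi(d,d,1)=\mu(d)\quad\text{for $d\in D$},\\
\xi(p,p,q)=\xi(q,q,q)=\frac{\mu(q)}{14a^3},\qquad\xi(r,r,r)=\tau^{-5/2}\mu(r),
\end{gather*}
with $\xi=0$ on all triples that are not permutations of these. We extend $\xi$ to $\Omega^3$ in the way forced by \eqref{eq:regular}. To describe the extension, identify a function $\nu$ on $\Omega^3$ with the trilinear form $\nu[f,f',f'']=\sum\nu(u,v,t)f(u)f'(v)f''(t)$. For $f\colon\Omega\to\R$, let
\[
\hat f=f-f_0-f_1t/a,
\]
which is supported on $D$. Set
\[
\nu_0[f,f',f'']=\frac{\langle f\rangle\langle f'\rangle\langle f''\rangle}N+\frac{\langle tf\rangle\langle tf'\rangle\langle tf''\rangle}{\langle t^2\rangle},
\]
and define $\nu=\nu^{\mathrm{skew}}$ by
\[
\nu[f,f',f'']=\nu_0[f,f',f'']-\nu_0[\hat f,\hat f',\hat f'']+\xi[\hat f,\hat f',\hat f''].
\]

\begin{lemma}\label{lemma:skewexists}
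The function $\nu^{\mathrm{skew}}$ is a regular triple distribution of size $N$ with pair distribution $\mu$, and it agrees with $\xi$ on $D^3$.
\end{lemma}

\begin{proof}
Symmetry is clear. Functions supported on $D$ satisfy $\hat f=f$, and hence $\nu=\xi$ on $D^3$. Affine functions satisfy $\hat f=0$, and hence
\begin{equation}\label{eq:affine}
\nu[f,f',1]=\langle f\rangle\langle f'\rangle\quad\text{and}\quad\nu[f,f',t]=\langle tf\rangle\langle tf'\rangle,
\end{equation}
which is \eqref{eq:regular}. Next, $\sum_{u,v}\nu(u,v,1)f(u)f'(v)=\langle ff'\rangle$. This holds by \eqref{eq:affine} if $f$ or $f'$ is affine, by the definition of $\xi$ if both are supported on $D$, and in general by bilinearity. Thus $\nu(u,v,1)$ is $\mu(u)$ if $u=v$ and $0$ otherwise. In particular, $\nu$ is supported on Gram triples and satisfies \eqref{eq:marginal}.

It remains to prove nonnegativity. Solving \eqref{eq:regular} for the terms with $t=\pm a$ gives
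\[
2\nu(u,v,\pm a)=\mu(u)\mu(v)\Big(1\pm\frac{uv}a\Big)-\sum_{d\in D}\Big(1\pm\frac da\Big)\nu(u,v,d).
\]
We may assume that $u,v\ne1$, so that $|uv|\le a/4$. It then suffices to prove
\begin{equation}\label{eq:nonneg}
\sum_{d\in D}\Big(1+\frac{|d|}a\Big)|\nu(u,v,d)|=o\big(\mu(u)\mu(v)\big).
\end{equation}
For $u,v\in\{p,q,r\}$, this follows from the definition of $\xi$, because $1/a=o(\mu(u))$, $a^{-3}=o(\mu(q))$, and $\tau^{-3/2}/a=o(\mu(r))$. So $\nu\ge0$ on all triples with at least two entries in $D$. Now let $u\in\{p,q,r\}$ and $v=\pm a$. By what we have just shown and \eqref{eq:regular},
\[
0\le\nu(u,v,d)\le\mu(u)\mu(d)\quad\text{for $d\in D$},
\]
and \eqref{eq:nonneg} follows from \eqref{eq:light}. So $\nu\ge0$ on all triples with at least one entry in $D$, and the same argument now applies when $u,v\in\{\pm a\}$.
\end{proof}

\begin{lemma}\label{lemma:skew}
For the skew distribution,
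\[
A_2(f)\ge-O(n^{3/4})Nf_0^2,\qquad A_3(f)\ge\tfrac13Nf_1^2,\qquad A_4(f)\ge\tfrac13Nf_0^2,
\]
and $A_k(f)\ge0$ for all other $k$.
\end{lemma}

\begin{proof}
Regularity takes care of $k\le1$, so we consider only functions with $f(1)=0$. Write $\|f\|^2=\langle f^2\rangle$, and note that
\begin{equation}\label{eq:powers}
\sum_{t\ne1}\mu(t)t^4=O(1)\quad\text{and hence}\quad\sum_{t\ne1}\mu(t)|t|^j=O(\tau^{j-4})\quad\text{for $j=5,6$.}
\end{equation}

Suppose first that $k\ge5$, and let $\tilde f(u)=|f(u)|\sqrt{G_k(u,u,1)}$ on the support of $f$. The terms with $t=1$ contribute $\|\tilde f\|^2$ to $A_k(f)$. For $t\ne1$, nonnegativity and \eqref{eq:regular} imply that $\sum_{u,v}\nu(u,v,t)\tilde f(u)\tilde f(v)\le\mu(t)\|\tilde f\|^2$. Hence \eqref{eq:tail} and \eqref{eq:powers} give $A_k(f)\ge(1-O(\tau))\|\tilde f\|^2\ge0$.

For $k=2,3,4$ we use \eqref{eq:split}, and so we must estimate the quadratic forms
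\[
W_j(f)=\sum_{u,v,t}\nu(u,v,t)f(u)f(v)(t^2-a^2)t^j\quad\text{for $j=0,1,2$.}
\]
Normalize $f$ so that $\|f\|=1$, and put
\[
\phi_i=\sqrt N f_i,\qquad\psi^2=\mu(p)\hat f(p)^2+\mu(q)\hat f(q)^2,\qquad\omega^2=\mu(r)\hat f(r)^2,
\]
with $\psi\ge0$. Then $\phi_0^2+\phi_1^2\le1+o(1)$ and $\hat f(1)=O(a)$. By \eqref{eq:light}, the restriction of $f-\hat f$ to $D$ has norm $o(1)$, and therefore $\psi^2+\omega^2\le1+o(1)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:means}
\langle\hat f\rangle=O(a^{-7/4}\psi+a^{-1})\quad\text{and}\quad\langle t\hat f\rangle=O(a^{-3/4}).
\end{equation}

Let $d\in\{p,q,r\}$. If we expand $f=f_0+f_1t/a+\hat f$ and apply \eqref{eq:affine}, we obtain
\[
\sum_{u,v}\nu(u,v,d)f(u)f(v)=\mu(d)X_0+\mu(d)\,d\,X_1+2\mu(d)\hat f(1)\hat f(d)+Y_d,
\]
where by \eqref{eq:means}
\begin{align*}
X_0&=Nf_0^2+2f_0\langle\hat f\rangle=\phi_0^2+O\big(|\phi_0|(a^{1/4}\psi+a)\big),\\
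X_1&=\langle t^2\rangle f_1^2/a^2+2f_1\langle t\hat f\rangle/a=\phi_1^2+o(1),
\end{align*}
and
\[
Y_p=\frac{\mu(q)}{14a^3}\,2\hat f(p)\hat f(q),\qquad Y_q=\frac{\mu(q)}{14a^3}\big(\hat f(p)^2+\hat f(q)^2\big),\qquad Y_r=\tau^{-5/2}\omega^2.
\]
Note that
\begin{equation}\label{eq:Y}
|Y_p|\le Y_q\quad\text{and}\quad\frac{\psi^2}{448a^3}\le Y_q\le\frac{\psi^2}{14a^3}.
\end{equation}
Furthermore $(d^2-a^2)\mu(d)\hat f(1)\hat f(d)=O(a)$, because $d^2\sqrt{\mu(d)}=O(1)$. The terms with $t=1$ contribute $1-a^2$ to $W_j(f)$, and those with $t=\pm a$ contribute nothing. Thus
\begin{equation}\label{eq:W}
W_j(f)=1+M_jX_0+M_{j+1}X_1+\sum_{d\in\{p,q,r\}}(d^2-a^2)d^jY_d+o(1).
\end{equation}

Consider $j=0$. By \eqref{eq:moments} and the inequality of arithmetic and geometric means,
\begin{align*}
|M_0X_0|&=O\big(a^{-3/2}\phi_0^2+a^{-5/4}|\phi_0|\psi+a^{-1/2}|\phi_0|\big)\\
&\le O(a^{-3/2})\phi_0^2+\frac{\psi^2}{224a}+a^{1/2}.
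\end{align*}
By \eqref{eq:Y}, the terms $d=p$ and $d=q$ in \eqref{eq:W} add up to at least $(3-\frac34)a^2Y_q\ge\psi^2/(224a)$. The term $d=r$ is $(1+o(1))\tau^{-1/2}\omega^2\ge3\omega^2$. Therefore
\begin{equation}\label{eq:W0}
W_0(f)\ge1+3\omega^2-O(a^{-3/2})\phi_0^2-o(1).
\end{equation}
The same estimates show that $|W_0(f)|=O(a^{-3/2}(\phi_0^2+\psi^2)+a^{-1/4})$. Let $\|f\|_*$ be the norm of the restriction of $f$ to $\{\pm a,p,q\}$. Then $\phi_0^2+\psi^2=O(\|f\|_*^2)$, and so without any normalization
\begin{equation}\label{eq:W0abs}
|W_0(f)|=O\big(a^{-3/2}\|f\|_*^2+a^{-1/4}\|f\|^2\big).
\end{equation}

For $j=1$, the terms $d=p$ and $d=q$ in \eqref{eq:W} add up to at most $(6+\frac38)a^3Y_q\le\psi^2/2$ in absolute value, and the term $d=r$ is $O(\tau^{1/2})$. For $j=2$, all three terms are $o(1)$. Hence for $\|f\|=1$,
\begin{equation}\label{eq:W12}
\big|W_1(f)-1-2\phi_1^2\big|\le\tfrac12+o(1)\quad\text{and}\quad W_2(f)=1+2\phi_0^2+o(1).
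\end{equation}

In particular, $W_1$ has norm $O(1)$ and $W_0$ has norm $O(a^{-3/2})=o(n)$. The same holds for the associated bilinear forms, and so the polynomials $E_k/n$ from Lemma~\ref{lemma:kernels} contribute $o(1)$ to \eqref{eq:split}. Multiplication by $t$ shrinks $\|\cdot\|_*$ by a factor of $2a$ or less and $\|\cdot\|$ by a factor of $\tau$ or less, so $W_0(tf)$, $W_0(t^2f)$, and $W_1(tf)$ are all $o(1)$ by \eqref{eq:W0abs} and \eqref{eq:W12}. Consequently, the second sum in \eqref{eq:split} is $W_{k-2}(f)+o(1)$ for $k=2,3,4$.

For the first sum in \eqref{eq:split}, we have
\[
a^2\langle f\rangle=\phi_0+o(1),\qquad a\langle tf\rangle=\phi_1+o(1),\qquad\big\langle(t^2-1/n)f\big\rangle^2=2\omega^2+o(1).
\]
The first two formulas follow from \eqref{eq:means}. The third holds because $\|t^2-1/n\|_*=o(1)$, while $\mu(r)(r^2-1/n)^2\to2$. By Lemma~\ref{lemma:kernels}, the first sum is therefore at least $-\phi_0^2-2\omega^2-o(1)$ for $k=2$. It equals $-2\phi_1^2+o(1)$ for $k=3$ and $-2\phi_0^2+o(1)$ for $k=4$, where we bound the error terms in $H_3$ and $H_4$ using Cauchy--Schwarz and \eqref{eq:powers}. Adding \eqref{eq:W0} and \eqref{eq:W12} yields
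\[
A_2(f)\ge1-o(1)-O(a^{-3/2})\phi_0^2,\qquad A_3(f)\ge\tfrac12-o(1),\qquad A_4(f)\ge1-o(1).
\]
The lemma follows, since $\phi_i^2=Nf_i^2\le1+o(1)$.
\end{proof}

\subsection{Combining the distributions}

\begin{proposition}\label{prop:pseudocode}
There are constants $c_1,C_1>0$ such that if $n$ is sufficiently large and
\[
C_1\frac{N-n^2+n}{n^2}\le\varepsilon\le c_1n^{-3/4},
\]
then $(1-\varepsilon)\nu^{\mathrm{ant}}+\varepsilon\nu^{\mathrm{skew}}$ is a pseudocode of size $N$ with maximal inner product $a$. This holds in both the spherical and the binary case.
\end{proposition}

\begin{proof}
The triple distributions of size $N$ form a convex set, and $A_k(f)$ is linear in $\nu$. By Lemmas~\ref{lemma:antipodal} and~\ref{lemma:skew}, the convex combination satisfies
\begin{align*}
A_2(f)&\ge\big((1-\varepsilon)/2-O(\varepsilon n^{3/4})\big)Nf_0^2,\\
A_3(f)&\ge\big(\varepsilon/3-O(\delta)\big)Nf_1^2,\quad\text{and}\\
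A_4(f)&\ge\big(\varepsilon/3-O(\delta)\big)Nf_0^2,
\end{align*}
with $A_k(f)\ge0$ for all other $k$. The three coefficients are nonnegative if $c_1$ is small enough and $C_1$ is large enough.
\end{proof}

If $0<c<\min(1,c_1/C_1)$, then $N=n^2+cn^{5/4}$ and $\varepsilon=c_1n^{-3/4}$ satisfy the hypotheses for large $n$. Since $a\le1/\sqrt n$, Lemma~\ref{lemma:duality} proves the lower bound in Theorem~\ref{theorem:main}.

\section{The upper bound}\label{sec:upper}

In this section $a=1/\sqrt n$. Let $\chi(u)=u^2-a$ for $u\le-\sqrt a$, and $\chi(u)=0$ otherwise. Pfender \cite{P07} proved that $\sum_y\chi(\langle x,y\rangle)\le1-a$ for each point $x$ of a code with inner products at most $a$, and he used this inequality to strengthen the two-point bound. We first write it as a three-point certificate.

Set $\chi_0(u)=\chi(u)-\max(u-a,0)$ and $\chi_1(u)=\sqrt{\chi(u)}$, and let $K$ be the average over the permutations of $u,v,t$ of
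\begin{equation}\label{eq:pfender}
\chi_0(u)\chi_0(v)+\chi_1(u)\chi_1(v)(t-uv).
\end{equation}
For $u,v,t\in[-1,a]$, the expression \eqref{eq:pfender} vanishes unless $u,v<-\sqrt a$. In that case it is at most
\[
\chi_1(u)\chi_1(v)\Big(\sqrt{(u^2-a)(v^2-a)}+a-uv\Big)\le0,
\]
because $(uv-a)^2-(u^2-a)(v^2-a)=a(u-v)^2$. So $K\le0$ on $[-1,a]^3$. Moreover $K(1,1,1)=(1-a)^2$, and for $u\le a$,
\[
3K(u,u,1)=\chi(u)^2+\chi(u)(1-u^2)-2(1-a)\chi(u)=-(1-a)\chi(u).
\]

Now let
\[
Q(t)=(t^2-1/n)(t+a)(t+\sqrt a).
\]
Each factor is a nonnegative combination of the polynomials $P_k^n$, and hence so is $Q$. Its constant Gegenbauer coefficient is
\[
Q_0=\frac3{n(n+2)}-\frac1{n^2}=\frac{2(n-1)}{n^2(n+2)}.
\]
We have $Q\le0$ on $[-\sqrt a,a]$. For $\sqrt a<x\le1$, the ratio $Q(-x)/\chi(-x)=(x^2-a^2)(x-a)/(x+\sqrt a)$ is increasing in $x$. Thus $Q\le Q(-1)\chi/(1-a)$ on $[-1,a]$. It follows that
\[
g=\frac Q{Q_0}-1,\qquad B=0,\qquad F=\frac{Q(-1)}{Q_0(1-a)^2}K
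\]
satisfy \eqref{eq:BV} with $s=a$, and the objective value is
\[
\frac{Q(1)+Q(-1)}{Q_0}=\frac{2(1-1/n)(1+a^{3/2})}{Q_0}=n(n+2)\big(1+n^{-3/4}\big).
\]

The functions $\chi_0$ and $\chi_1$ are continuous but are not polynomials. Replacing them with uniform polynomial approximations puts $F$ in $\mathcal F$ and changes it by at most $\eta$, where $\eta>0$ is arbitrary. To restore \eqref{eq:BV}, let $g^*(t)=(t^2-1/n)(t+a)(t+1)/Q_0-1$, which lies in $\mathcal P$ and is at most $-1$ on $[-1,a]$. Add $\eta(g^*(u)+g^*(v)+g^*(t))/3$ to $F$, as \eqref{eq:addition} allows, and add $\eta(g^*(1)+1)g^*$ to $g$. The result is feasible, and letting $\eta\to0$ completes the proof of Theorem~\ref{theorem:main}.

\section{Binary codes}\label{sec:binary}

We identify binary words with the points of $\{\pm1/\sqrt n\}^n$, and we let $e$ be the word with all coordinates positive. Before block diagonalization, Schrijver's bound \cite{S05} is the maximum of $\sum_y\rho(e,y)$, where $\rho$ ranges over the isometry-invariant functions on sets of one, two, or three words with the following properties. (Repeated arguments of $\rho$ are counted once.)
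\begin{enumerate}
\item We have $\rho(x)=1$, and $\rho$ vanishes on each set containing two distinct words that are closer than the minimal distance.
\item We have $0\le\rho(x,y,z)\le\rho(x,y)$ and $\rho(x,y)+\rho(x,z)\le1+\rho(x,y,z)$.
\item The matrices $S=(\rho(e,y,z))_{y,z}$ and $T=(\rho(y,z))_{y,z}$ satisfy $S\succeq0$ and $T-S\succeq0$.
\end{enumerate}

For words $y$ and $z$, write $u=\langle e,y\rangle$, $v=\langle e,z\rangle$, and $t=\langle y,z\rangle$. We need the block diagonalization of \cite{S05} in the form that uses Hahn polynomials \cite{V09}. The functions on the slice $\{y:\langle e,y\rangle=u\}$ contain one irreducible representation $V_k$ of the symmetric group for each $k\ge0$ with $n|u|\le n-2k$, and $\dim V_k=\binom nk-\binom n{k-1}$. It is spanned by the products $(y_{i_1}-y_{j_1})\dotsb(y_{i_k}-y_{j_k})$ with distinct indices. The corresponding kernel
\begin{equation}\label{eq:specht}
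\sum\prod_{b=1}^k(y_{i_b}-y_{j_b})(z_{i_b}-z_{j_b}),
\end{equation}
summed over all choices of distinct indices, is for fixed $u$ and $v$ the orthogonal polynomial of degree $k$ for the hypergeometric distribution of $t$. The coefficient of $t^k$ does not depend on $u$ or $v$, because \eqref{eq:specht} has degree $k$ in each of $y$ and $z$. The monic orthogonal polynomials satisfy the Hahn recurrence \cite[Section~9.5]{KLS10}, which in our variables is \eqref{eq:recurrence}. Thus \eqref{eq:specht} is a positive constant times $G_k(u,v,t)$. The block diagonalization says that the permutation-invariant positive semidefinite matrices are exactly the sums of matrices $f(u)f(v)G_k(u,v,t)$, with $f$ a test function of degree $k$.

\begin{proof}[Proof of Theorem~\ref{theorem:binary}]
Let $\nu$ be the binary pseudocode of size $N=n^2+cn^{5/4}$ from Proposition~\ref{prop:pseudocode}. If $u,v,t$ are small, then the four numbers
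\[
\tfrac n4(1+u+v+t),\quad\tfrac n4(1+u-v-t),\quad\tfrac n4(1-u+v-t),\quad\tfrac n4(1-u-v+t)
\]
are integers of size $n/4+o(n)$, and so $(u,v,t)$ is realized by $4^{n-o(n)}$ pairs $(y,z)$. The triples in the support of $\nu$ with an entry $\pm1$ are realized as well. Define an isometry-invariant function $\rho_0$ by spreading $\nu(u,v,t)$ evenly over the values $\rho_0(e,y,z)$ for these pairs. Because $\nu$ is symmetric, $\rho_0(x,y,z)$ depends only on the set $\{x,y,z\}$. It satisfies (1), and by \eqref{eq:marginal}
\begin{equation}\label{eq:rhomarginal}
\sum_y\rho_0(x,y)=N\quad\text{and}\quad\sum_z\rho_0(x,y,z)=N\rho_0(x,y).
\end{equation}
Let $S_0$ and $T_0$ be its matrices. The trace inner product of $S_0$ with $f(u)f(v)G_k(u,v,t)$ is $A_k(f)\ge0$, and so $S_0\succeq0$. By \eqref{eq:rhomarginal}, $NT_0$ is a sum of translates of $S_0$, and so $T_0\succeq0$. Furthermore,
\[
\eta:=\max_{y\ne\pm x}\rho_0(x,y)\le2^{-n+o(n)}.
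\]

Let $\theta=1-1/n$, and define $\rho(Z)=\theta^{|Z|-1}\rho_0(Z)$ for each set $Z$. Then (1) still holds. To check (2), we may assume that $x$, $y$, and $z$ are distinct. The last inequality holds because its left side is at most $\theta+\eta\le1$. For the other, suppose that $\rho_0(x,y,z)>0$. If $z$ is $-x$ or $-y$, then $\rho_0(x,y,z)$ is the part of $\rho_0(x,y)$ that comes from $\nu^{\mathrm{ant}}$. Otherwise $z$ has $2^{n-o(n)}>N$ images under the stabilizer of $x$ and $y$, and \eqref{eq:rhomarginal} gives $\rho_0(x,y,z)\le\rho_0(x,y)$.

The matrix $S$ is obtained from $S_0$ by multiplying the rows and columns other than $e$ by $\theta$ and then increasing the diagonal, so $S\succeq0$. Similarly $T=\theta T_0+I/n\succeq I/n$. Now consider $T-S$. Its row and column indexed by $e$ vanish. On the words other than $\pm e$, the matrix $S$ is nonnegative with row sums at most $N\eta$, so this block of $T-S$ is at least $(1/n-N\eta)I$. The diagonal entry at $-e$ is $1-\rho(e,-e)\ge1/n$. The remaining entries in that row lie between $0$ and $\rho(-e,z)$, so their squares sum to at most $N\eta$. Since $N\eta$ is exponentially small, $T-S\succeq0$.

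Thus $\rho$ is feasible, with objective value $1+\theta(N-1)=n^2+cn^{5/4}-O(n)$. Decreasing $c$ gives the theorem.
\end{proof}

\section{Universal optimality}\label{sec:energy}

The bound of Cohn and Woo \cite{CW12} can be stated as follows. Suppose that $F\in\mathcal F$ and $b\in\R$ satisfy
\begin{equation}\label{eq:CW}
\begin{split}
b+(N-2)F(u,v,t)&+F(u,u,1)+F(v,v,1)+F(t,t,1)\\
&\le\big(\Phi(u)+\Phi(v)+\Phi(t)\big)/3
\end{split}
\end{equation}
for all Gram triples in $[-1,1)^3$. Then each $N$-point code $\mathcal C$ in $S^{n-1}$ has $E_\Phi(\mathcal C)\ge(N-1)b-F(1,1,1)$.

The proof applies equally well to a spherical pseudocode $\nu$ of size $N$. Sum \eqref{eq:CW} against $\nu$ over the triples with no entry equal to $1$, divide by $N-2$, and use $\sum\nu F\ge0$. The result is
\begin{equation}\label{eq:pseudoenergy}
(N-1)b-F(1,1,1)\le\sum_{t<1}\mu(t)\Phi(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:energy}]
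Apply Proposition~\ref{prop:pseudocode} in the spherical case with $N=n^2+2n$ and $\varepsilon=n^{-7/8}$. Since $\varepsilon a^{-7/2}=O(n^{7/8})$, the pair distribution has mass $N/2+O(n^{7/8})$ at each of $\pm a$. The remaining mass below $1$ is $O(n^{7/8})$, and it lies where $\Phi\le1$. We have $a\sqrt n=1-1/(2n)+O(n^{-2})$, and so the right side of \eqref{eq:pseudoenergy} is
\begin{align*}
N\cosh(4a\sqrt n)+o(n)&=n^2\cosh4+2n(\cosh4-\sinh4)+o(n)\\
&=n^2\cosh4+2e^{-4}n+o(n).
\end{align*}
Each point of $\mathcal K$ has $n^2/2$ neighbors at each of the inner products $\pm1/\sqrt n$, as well as $2n-2$ orthogonal points and one antipode. Hence $E_\Phi(\mathcal K)=n^2\cosh4+2n+O(1)$. The difference is $(2-2e^{-4}+o(1))n$, which exceeds $n$.
\end{proof}

\section{Open problems}\label{sec:open}

We have made no attempt to optimize the constants, and our argument needs $n$ to be very large. What is the first $m>5$ for which the three-point bound is not sharp? The jump in degree at $m=5$ found in \cite{CLL24} suggests that it may be small. For a fixed finite set of inner products and a fixed size, the conditions on a pseudocode are semidefinite constraints, and estimates such as \eqref{eq:tail} can be used to handle high degrees, so a numerical search seems feasible. It would also be interesting to know whether $(\vartheta(n,1/\sqrt n)-n^2)/n^{5/4}$ converges. By Theorem~\ref{theorem:main}, the limit would lie in $(0,1]$.

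Our construction exploits the fact that a test function sees only the inner product with a single base point. It cannot tell whether a neighbor at inner product $\pm a$ belongs to the antipodal distribution or to the skew one. A four-point bound can make this distinction, for instance by asking whether the base point has an antipode. The second level of the hierarchy of de Laat and Vallentin \cite{LV15} is such a bound, and it is sharp for the $D_4$ root system \cite{LLM24}, which is the Kerdock spherical code with $m=1$. Is it sharp for every $m$?

\appendix
\section{Estimates for the kernels}\label{app:kernels}

In this appendix we prove Lemma~\ref{lemma:kernels}.

\subsection{Degrees two to four}

Put $w=uv$, $z=t-w$, and $b_j=(\beta_j-1)w$. For $1\le j\le3$, the polynomials $nb_j$ and $n\gamma_j$ have bounded degrees and coefficients. For small $u$ and $v$ we have $a^2/4\le|w|\le a/4$ and $a^2(u^2+v^2)=O(w^2)$, and hence
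\[
b_j=O(a^2|w|)\quad\text{and}\quad\gamma_j=ja^2+O(w^2).
\]
The recurrence \eqref{eq:recurrence} gives
\begin{align*}
G_2&=z^2+(\ast)z-\gamma_1,\\
G_3&=z^3-(b_1+b_2)z^2+(\ast)z+b_2\gamma_1,\quad\text{and}\\
G_4&=z^4-(b_1+b_2+b_3)z^3+(b_1b_2+b_1b_3+b_2b_3-\gamma_1-\gamma_2-\gamma_3)z^2\\
&\qquad+(\ast)z+\gamma_1\gamma_3-b_2b_3\gamma_1,
\end{align*}
where each $(\ast)$ is a polynomial in $u$ and $v$ that we do not need. Let $R_k$ be the quotient of $G_k$ by $t^2-a^2$, and let $H_k$ be the value of the remainder at $t=w$. The quotients of $z^2$, $z^3$, and $z^4$ are
\[
1,\qquad t-3w,\qquad t^2-4wt+6w^2+a^2,
\]
which proves the formulas for $R_k$. Their remainders at $t=w$ are
\[
a^2-w^2,\qquad-2w(a^2-w^2),\qquad(a^2+3w^2)(a^2-w^2).
\]
Thus $H_2=a^2-w^2-\gamma_1$, which rearranges to the stated formula, while
\begin{align*}
H_3&=-(a^2-w^2)(2w+b_1+b_2)+b_2\gamma_1=-2a^2w+O(|w|^3)\quad\text{and}\\
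H_4&=(a^2-w^2)\big(-5a^2+O(w^2)\big)+3a^4+O(a^2w^2)=-2a^4+O(a^2w^2).
\end{align*}

\subsection{Higher degrees on the sphere}

By \eqref{eq:gegenbauer}, we must show that $P_k^{n-1}(x)=O(|t|^5)$ for $x=(t-uv)/\sqrt{(1-u^2)(1-v^2)}$. Here $|x|\le2|t|$, because $|uv|\le a/4\le|t|/2$. Laplace's integral \cite[Section~6.7]{AAR99} says that $P_k^{n-1}(x)$ is the expected value of $(x+i\zeta\sqrt{1-x^2})^k$, where $\zeta$ is a coordinate of a uniformly random point on $S^{n-3}$. The number $x+i\zeta\sqrt{1-x^2}$ has absolute value at most $\min(1,|x|+|\zeta|)$. So for all $k\ge5$,
\[
|P_k^{n-1}(x)|\le\mathbb E\,(|x|+|\zeta|)^5=O(|x|^5+n^{-5/2})=O(|t|^5).
\]

\subsection{Higher degrees on the cube}

First let $5\le k\le n/100$. As a polynomial in $t$, the kernel $G_k$ is the characteristic polynomial of a symmetric tridiagonal matrix. Its diagonal entries $\beta_juv$ have absolute value at most $a/2$, and its off-diagonal entries $\sqrt{\gamma_j}$ are at most $1.1\sqrt{k/n}$. All its roots therefore have absolute value at most $3\sqrt{k/n}\le0.3$. Hence $G_k(u,u,1)\ge0.7^k$, and
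\[
\frac{|G_k(u,v,t)|}{\sqrt{G_k(u,u,1)G_k(v,v,1)}}\le x^k,\quad\text{where}\quad x=\frac{|t|+3\sqrt{k/n}}{0.7}.
\]
Since $x\le1/2$ and $x=O(\sqrt k\,|t|)$, we get $x^k=O(k^{5/2}2^{-k}|t|^5)=O(|t|^5)$.

Now let $k>n/100$. By \eqref{eq:specht}, $G_k(u,u,1)>0$, and the normalized kernel is the inner product of two unit vectors in $V_k$ attached to the words $y$ and $z$. By Schur orthogonality, its mean square over the two slices is $1/\dim V_k$. This is exponentially small, because $\dim V_k\ge\binom nk/(n+1)$. On the other hand, we saw in Section~\ref{sec:binary} that a triple of small numbers is realized by a fraction $2^{-o(n)}$ of all pairs $(y,z)$. The normalized kernel is therefore exponentially small at $(u,v,t)$, which proves \eqref{eq:tail}.

\begin{thebibliography}{99}

\bibitem{AAR99} G.~E. Andrews, R.~Askey, and R.~Roy, \emph{Special functions}, Cambridge University Press, 1999.

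\bibitem{BV08} C.~Bachoc and F.~Vallentin, \emph{New upper bounds for kissing numbers from semidefinite programming}, J. Amer. Math. Soc. \textbf{21} (2008), 909--924.

\bibitem{CCKS97} A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor, and J.~J. Seidel, \emph{$\Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets}, Proc. London Math. Soc. (3) \textbf{75} (1997), 436--480.

\bibitem{CK07} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{CLL24} H.~Cohn, D.~de Laat, and N.~Leijenhorst, \emph{Optimality of spherical codes via exact semidefinite programming bounds}, preprint, 2024, arXiv:2403.16874.

\bibitem{CW12} H.~Cohn and J.~Woo, \emph{Three-point bounds for energy minimization}, J. Amer. Math. Soc. \textbf{25} (2012), 929--958.

\bibitem{DGS77} P.~Delsarte, J.~M. Goethals, and J.~J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

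\bibitem{K72} A.~M. Kerdock, \emph{A class of low-rate nonlinear binary codes}, Information and Control \textbf{20} (1972), 182--187.

\bibitem{KLS10} R.~Koekoek, P.~A. Lesky, and R.~F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

\bibitem{LLM24} D.~de Laat, N.~Leijenhorst, and W.~H.~H. de Muinck Keizer, \emph{Optimality and uniqueness of the $D_4$ root system}, preprint, 2024, arXiv:2404.18794.

\bibitem{LV15} D.~de Laat and F.~Vallentin, \emph{A semidefinite programming hierarchy for packing problems in discrete geometry}, Math. Program. \textbf{151} (2015), 529--553.

\bibitem{L79} V.~I. Levenshtein, \emph{On bounds for packings in $n$-dimensional Euclidean space}, Soviet Math. Dokl. \textbf{20} (1979), 417--421.

\bibitem{P07} F.~Pfender, \emph{Improved Delsarte bounds for spherical codes in small dimensions}, J. Combin. Theory Ser. A \textbf{114} (2007), 1133--1147.

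\bibitem{Sal26} A.~Salmon, \emph{The rate of the Delsarte bound for binary codes and spheres}, preprint, 2026, arXiv:2610.21263.

\bibitem{Sam04} A.~Samorodnitsky, \emph{On linear programming bounds for spherical codes and designs}, Discrete Comput. Geom. \textbf{31} (2004), 385--394.

\bibitem{S05} A.~Schrijver, \emph{New code upper bounds from the Terwilliger algebra and semidefinite programming}, IEEE Trans. Inform. Theory \textbf{51} (2005), 2859--2866.

\bibitem{V09} F.~Vallentin, \emph{Symmetry in semidefinite programs}, Linear Algebra Appl. \textbf{430} (2009), 360--369.

\end{thebibliography}

\end{document}
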